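\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{P}}
\DeclareMathOperator{\UA}{UA}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Dirichlet}{Dirichlet}
\DeclareMathOperator{\hist}{hist}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Sharp Bounds For Seed Discovery]{Sharp Bounds For Seed Discovery \\ In Uniform Attachment Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C80}
\keywords{Random trees, seed tree, root finding, uniform attachment.}

\begin{abstract}
  We study the smallest confidence sets which contain, with probability
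  $1-\eps$, part or all of the seed of a uniform attachment tree, when
  the seed has $k$ vertices and $\ell$ leaves. For finding one seed
  vertex, we determine the worst case over $\ell$ up to a universal
  constant factor, for all $k$ and $\eps$. For finding the whole seed,
  we show that $O(k\exp\{2\sqrt{\log(\ell/\eps)}\})$ vertices suffice,
  which disproves a conjecture of Devroye and Reddad. For fixed $k$ and
  $\ell$, we obtain exact asymptotics as $\eps\to0$. In particular, the
  optimal confidence set for the root of an unseeded tree has size
  asymptotic to $\frac{e^2}{2\sqrt\pi}L^{-1/4}e^{2\sqrt L}$, where
  $L=\log(1/\eps)$. Only the order of its logarithm was known.
\end{abstract}

\maketitle

\section{Introduction}

A network which has grown over time keeps some trace of its
beginnings. Network archaeology asks how much of this early history
can be read from one snapshot, with the source of an epidemic or a
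rumour as the usual example. The basic model is the uniform attachment
tree. Starting from a tree $S$, the \emph{seed}, one adds vertices one
at a time and joins each to a uniformly chosen earlier vertex. We write
$\UA(n,S)$ for the law of the tree with $n$ vertices. An observer sees
this tree without the order of arrival, and has to point to the seed.

Suppose first that $S$ is a single vertex, and let $K(\eps)$ be the
smallest size of a set which can be made to contain it with probability
$1-\eps$, whatever the value of $n$. Bubeck, Devroye, and
Lugosi~\cite{bdl} proved that $K(\eps)$ is finite and that
$\log K(\eps)$ is at least of order $\sqrt{\log(1/\eps)}$.
Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu~\cite{afklt}
proved an upper bound of the same order.

Devroye and Reddad~\cite{dr} considered seeds with a known number $k$
of vertices and a known number $\ell$ of leaves. An \emph{algorithm of
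size $K$} receives $T_n\sim\UA(n,S)$, with the vertices named by a
uniformly random permutation, and returns a set $H$ of at most $K$
vertices. It may use randomness. For $1\le i\le k$, let
$K^i(k,\ell,\eps)$ be the smallest size of an algorithm for which
\[
  \Pr\{|V(S)\cap H|\ge i\}\ge1-\eps
\]
for all $n\ge k$ and all seeds $S$ with $k$ vertices and $\ell$ leaves.
The two extreme cases are denoted by $K^*=K^1$ and $K=K^k$. A single
vertex is counted as a leaf, so $K(\eps)=K(1,1,\eps)$. Throughout the
paper, $0<\eps\le1/2$ and
\[
  L=\log(1/\eps),\qquad \mu=\min\{\ell,k-\ell\}.
\]
The main upper bounds of~\cite{dr} are $K^*\le CLe^{2L/k}$, a bound of
the form $\log K^*=O(L/\log L)$ for fixed large $k$, and
$K\le(Ck\ell/\eps)\log(k\ell/\eps)$.

Our bounds are expressed through the series
\[
  F_k(x)=\sum_{h\ge0}\frac{x^h}{h!\,k(k+1)\cdots(k+h-1)} ,
\]
which satisfies, by Lemma~\ref{lem:F},
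\[
  \exp\Bigl\{\frac{x}{k+\sqrt x}\Bigr\}\le F_k(x)\le
  \exp\Bigl\{\min\Bigl\{\frac xk,\,2\sqrt x\Bigr\}\Bigr\}.
\]
We write $A\asymp B$ if $A/B$ lies between two positive universal
constants. We prove the following results.

\begin{thm}\label{thm:one}
  There are universal constants $c,C>0$ such that for all $k\ge3$,
  $\ell$ and $\eps$,
  \[
    c\,F_k\bigl((L-Ck^2/\mu)_+\bigr)\le K^*(k,\ell,\eps)\le C\,F_k(L).
  \]
\end{thm}

Since $(\log F_k)'\le1/k$, the two sides agree up to a constant factor
as soon as $\mu$ is proportional to $k$. Taking $\ell=\lceil k/2\rceil$
gives the worst case.

\begin{cor}\label{cor:one}
  For all $k\ge3$ and $\eps$, we have
  $\max_\ell K^*(k,\ell,\eps)\asymp F_k(L)$.
\end{cor}

In particular $K^*\le C\exp\{4L/(k+\sqrt L)\}$, which answers the first
open problem of~\cite{dr} in the affirmative and in a stronger form.
Whatever the value of $\ell$, Theorem~\ref{thm:one} gives
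$\log K^*\sim\log F_k(L)$ when $\mu L/k^2\to\infty$. Below the scale
$k^2/\mu$ the behaviour is quite different: the growth in $L/k$ is at
most linear, instead of exponential.

\begin{thm}\label{thm:few}
  There is a universal constant $c>0$ such that if $k\ge3$ and
  $L\le ck^2/\mu$, then
  \[
    K^*(k,\ell,\eps)\asymp1+\frac{L}{k\log\bigl(k^2/(\mu L)\bigr)} .
  \]
\end{thm}

For a star, this gives $K^*(k,k-1,e^{-ck^2})\asymp k$. When $k$ is
large, this contradicts the lower bound $c_2\exp\{c_3\sqrt{L/k}\}$
which is stated for every $\ell$ in \cite[Theorem~1.3 and
Corollary~1.4]{dr}. The argument there compares an algorithm with root
estimators which see one subtree hanging from the seed at a time. It
does not account for the information in the edges between these
subtrees. We do not use that bound, and Theorem~\ref{thm:one} recovers
it when $L$ exceeds a large multiple of $k^2/\mu$.

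\begin{thm}\label{thm:all}
  There are universal constants $c,C>0$ such that for all $k\ge3$,
  $\ell$ and $\eps$,
  \[
    K(k,\ell,\eps)\le Ck\,
    \frac{\exp\{2\sqrt{\log(\ell/\eps)}\}}{\log^{1/4}(\ell/\eps)} .
  \]
  If moreover $L\le c\mu^2$, then
  \[
    K(k,\ell,\eps)\ge c\mu\,
    \frac{\exp\{2\sqrt{\log(\mu/\eps)}\}}{\log^{1/4}(\mu/\eps)} .
  \]
\end{thm}

Thus $K(k,\ell,\eps)=k^{1+o(1)}$ for fixed $\eps$, uniformly in $\ell$.
This disproves \cite[Conjecture~3.4]{dr}, according to which
$K(k,\ell,\eps_0)\ge ck\ell$ for some $\eps_0$ and all large $k,\ell$.
When $\mu$ is proportional to $k$, the two bounds of
Theorem~\ref{thm:all} agree up to a constant factor.

For seeds of a fixed size, we find the optimal sizes up to a factor
$1+o(1)$.

\begin{thm}\label{thm:exact}
  Fix $k\ge1$, $\ell$, and $1\le i\le k$. Put $q=k-\ell$, $a=k-i$ and
  $b=(i-q-2)_+$. Then, as $\eps\to0$,
  \[
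    K^i(k,\ell,\eps)\sim\frac{e^2}{2\sqrt\pi}\cdot
    \frac{a!\,(a+b+q)!}{(a+q)!}\cdot
    \frac{e^{2\sqrt L}}{L^{(a+b)/2+1/4}} .
  \]
\end{thm}

\begin{cor}\label{cor:exact}
  As $\eps\to0$,
  \[
    K(\eps)\sim\frac{e^2}{2\sqrt\pi}\cdot\frac{e^{2\sqrt L}}{L^{1/4}} ,
  \]
  and for fixed $k\ge2$ and $\ell$,
  \[
    K^*(k,\ell,\eps)\sim\frac{(k-1)!}{L^{(k-1)/2}}\,K(\eps),\qquad
    K(k,\ell,\eps)\sim\frac{(k-2)!}{(k-\ell)!\,L^{(\ell-2)/2}}\,K(\eps).
  \]
\end{cor}

So the constant in front of $\sqrt L$ is $2$ for every $k$, and the
bound $K^*\le c_1\exp\{c_2\sqrt{L/k}\}$ proposed in the second open
problem of~\cite{dr} is false. Theorem~\ref{thm:exact} also answers the
fourth problem there, on the quantities $K^i$, for fixed $k$. The
ranges of parameters in which our bounds are not sharp are listed in
Section~\ref{sec:open}.

\subsection{Related work}

Root estimation in uniform attachment trees goes back to
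Haigh~\cite{haigh}. Shah and Zaman~\cite{sz} introduced rumor
centrality, which is a product of subtree sizes, and Bubeck, Devroye,
and Lugosi~\cite{bdl} used it to build confidence sets. Crane and
Xu~\cite{cx} showed that it is proportional to the posterior
probability of being the root, so that it gives the optimal algorithm
for $k=1$. Corollary~\ref{cor:exact} therefore describes the
performance of that algorithm. We use their description of the
posterior law of the order of arrival.

The closest work to ours, apart from~\cite{dr}, is that of
Addario-Berry \emph{et al.}~\cite{afklt}, whose bound
$K(\eps)\le Ce^{C\sqrt L}$ is to our knowledge the best previous one.
The idea of counting the competitors of the root through products of
subtree sizes along paths comes from~\cite{bdl,afklt}, where the count
is bounded by means of integer partitions. We compute its mean and
prove that it is concentrated, by a moment bound in the style of the
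tree-graph inequalities of Aizenman and Newman~\cite{an}. Other
centrality measures are compared by Coll Josifov, Devroye, and
Lugosi~\cite{cdl}, and noisy observations are treated by Devroye,
Lugosi, and Maitra~\cite{dlm}.

For seeded trees, Bubeck, Eldan, Mossel, and R\'acz~\cite{bemr} showed
that the influence of the seed does not vanish as $n\to\infty$. Lugosi
and Pereira~\cite{lp} gave recovery algorithms for paths, stars and
random seeds. B\"aumler, R\'acz, Ross, and Sridhar~\cite{brrs} recover
a large fraction of the earliest vertices, allowing errors of both
kinds.

\subsection{Content of the paper}

Section~\ref{sec:one} concerns $K^*$. It introduces the two tools which
are used throughout: a family of scores for upper bounds
(Section~\ref{sec:scores}), and an estimate on the posterior law of the
seed for lower bounds (Section~\ref{sec:posterior}). It contains the
proofs of Theorems~\ref{thm:one} and~\ref{thm:few}.
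Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and
Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Some moment bounds
and analytic estimates are deferred to Appendix~\ref{app}.

\subsection{Notation and background}

The letters $c$ and $C$ denote positive universal constants which may
change from line to line. We write $x_+=\max\{x,0\}$ and
$\log_+x=(\log x)_+$. For $k\ge3$, we put $d=k/\mu$.

Let $u_1,u_2,\dots$ be the vertices in order of arrival, the first $k$
being those of the seed, and let $T=\bigcup_nT_n$. The \emph{parent} of
a vertex outside the seed is the vertex to which it attached. For such
a vertex $v$, let $T_{n,v}$ consist of $v$ and its descendants in
$T_n$. The \emph{mass} of a part of $T$ is the limiting fraction of
$T_n$ which it contains, and $m_v=\lim_n|T_{n,v}|/n$. When $k=1$ we call
$T$ the \emph{unseeded tree}; it has root $u_1$, and $m_{u_1}=1$. To
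\emph{rescale} a subtree is to divide all its masses by its total
mass. We need three standard facts; see \cite{abt,pitman} for the first
two and \cite{cx} for the third.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Let $D\ge k$. Deleting the edges between
  $u_1,\dots,u_D$ leaves $D$ rooted \emph{pieces}. Their masses
  $(X_1,\dots,X_D)$ have law $\Dirichlet(1,\dots,1)$. The rescaled
  pieces are copies of the unseeded tree. These copies, the vector of
  masses, and $T_D$ are independent. In particular
  $\Pr\{X_1>y\}=(1-y)^{D-1}$ and $\Pr\{X_1\le y\}\le Dy$.

\item\label{B2} In the unseeded tree, the successive children of the
  root have masses $U_1$, $(1-U_1)U_2$, $(1-U_1)(1-U_2)U_3,\dots$, where
  the $U_j$ are independent and uniform on $[0,1]$. Their rescaled
  subtrees are independent unseeded trees, independent of the $U_j$.
  The masses of ordered $j$-tuples of distinct children have intensity
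  $\mathbf 1\{x_1+\dots+x_j<1\}\prod_p\dif x_p/x_p$.

\item\label{B3} A rooted tree $s$ has $\hist(s)=|s|!/\prod_v|s_v|$
  orderings in which parents precede children, where $s_v$ is the
  subtree at $v$. Given $T_n$ and its seed, all such orderings of the
  other vertices are equally likely to be the order of arrival.
  Hence, given also the first $j\ge k$ vertices, an absent vertex $v$
  whose parent is present comes next with probability
  $|T_{n,v}|/(n-j)$.
\end{enumerate}
Here the \emph{intensity} of a family of random vectors is the measure
which gives the expected number of them in each set.

For an upper bound, it is enough to make the limit superior of the
error, as $n\to\infty$, smaller than $\eps$. Indeed, an algorithm can
grow a small input to a larger size by itself, and discard the added
vertices from its answer. Moreover, by \ref{B1}, for each $\theta>0$
there is almost surely a finite set which contains every $v$ with
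$|T_{n,v}|\ge\theta n$, for all large $n$. This lets us compute with
the masses in $T$ whenever an algorithm uses only subtrees containing a
fixed positive fraction of the vertices.

\section{Finding one vertex of the seed}\label{sec:one}

\subsection{A family of scores}\label{sec:scores}

Fix integers $a,b,q\ge0$, and let $\gamma_j=j+a+b\,\mathbf 1\{j>q\}$.
For $0\le t_1\le\dots\le t_h$, with $t_j=0$ for $j\le0$, define the
\emph{score}
\begin{equation}\label{eq:score}
  \tau(t_1,\dots,t_h)=\sum_{j=1}^ht_j+at_h+bt_{h-q}
  =\sum_{j=1}^h\gamma_j\,(t_{h+1-j}-t_{h-j}).
\end{equation}
Deleting initial terms does not increase the score, and appending a
term increases it by at least $t_h$. The sequences of length $h$ with
score at most $x$ form a simplex of volume $f_h$, where
\[
  f_h=\frac{x^h}{h!\,\gamma_1\cdots\gamma_h},\qquad
  G(x)=\sum_{h\ge0}f_h,\qquad \alpha_h=\frac{h\gamma_h}{x}.
\]
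Note that $\alpha_h=f_{h-1}/f_h$ for $h\ge1$, and that $G=F_k$ when
$(a,b)=(k-1,0)$.

We attach two scores to vertices. In a rooted tree with masses, let
$t_w=\log(1/m_w)$, and let $\tau_\circ(v)$ be the score of the values
$t_w$ along the path from the root to $v$, the root excluded. This
score depends on the root, and serves only in the analysis.

The second score can be computed by the observer. Recall that a
\emph{centroid} is a vertex whose removal leaves no component with more
than half of the tree. In $T$ it is almost surely unique. Fix
$\kappa\ge1$. Give an edge the \emph{length} $\log_+(1/(\kappa m))$,
where $m$ is the mass of the smaller of its two sides. Let
$\tau_\kappa(v)$ be the score of the lengths along the path from the
centroid to $v$. In $T_n$, we use fractions of $n$ in place of masses.
The \emph{score algorithm} of size $K$ returns the $K$ vertices with
the smallest values of $\tau_\kappa$.

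\begin{prop}\label{prop:count}
  There is a universal constant $x_0$ such that if $x\ge x_0$,
  $k\le\kappa x$ and $a+b+bq\le x^{2/3}$, then for every seed with $k$
  vertices,
  \[
    \Pr\Bigl\{|\{v\in T\colon\tau_\kappa(v)\le x\}|>
    (1+x^{-1/20})\,\kappa\,G(x)\Bigr\}\le e^{-x}.
  \]
\end{prop}

\begin{proof}
  Write $G=G(x)$, and cut $T$ into $D=\lceil\kappa x^{10}\rceil$ pieces
  as in \ref{B1}. Except with probability $D2^{1-D}$, all pieces have
  mass less than $1/2$, and then the centroid is among
  $u_1,\dots,u_D$. In that case, for $v$ in the $j$-th piece,
  $\tau_\kappa(v)$ is at least the score of the values
  $\log_+(1/(\kappa m_w))$ along the path from $u_j$ to $v$, with $u_j$
  excluded. Let $N_j$ count the vertices $v\ne u_j$ of this piece for
  which the latter score is at most $x$. We bound $D+\sum_jN_j$.

  Put $y_j=\kappa X_j$ and $\theta=x^{-8}$. Call a piece \emph{large} if
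  $y_j>\theta$, and \emph{small} otherwise. By Lemma~\ref{lem:moments},
  $\E\{N_j\mid y_j\}\le G$ if $y_j\le1$. If $y_j>1$, split each path
  after its last vertex of mass at least $1/\kappa$. By
  Lemma~\ref{lem:embed},
  \[
    \E\{N_j\mid y_j\}\le\sum_{h\ge0}\frac{(\log y_j)^h}{h!}\,G=y_jG .
  \]
  Since $\Pr\{y_j>y\}\le e^{-yx^{10}/2}$, the expected contribution of
  the large pieces is at most
  \[
    DG\,\E\{(1+y_1)\mathbf 1\{y_1>\theta\}\}\le4\kappa Gx^{10}e^{-x^2/2}.
  \]
  This contribution therefore exceeds $\kappa G/x$ with probability at
  most $4x^{11}e^{-x^2/2}$.

  Now condition on the $y_j$, and let $N$ be the contribution of the
  small pieces. Put $\eta=x^{-1/10}$. By Lemma~\ref{lem:peak}, the terms
  $f_h$ with $\alpha_h\le1-2\eta$ add up to at most
  $2e^{-x^{1/10}}G$. As $\sum_jy_j=\kappa$, Lemma~\ref{lem:moments} and
  Jensen's inequality give
  \begin{align*}
    \E N\le\sum_{j\text{ small}}\sum_{h\ge1}f_h\,y_j^{\alpha_h}
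    &\le\kappa(D/\kappa)^{2\eta}G+2De^{-x^{1/10}}G\\
    &\le(1+Cx^{-1/10}\log x)\,\kappa G .
  \end{align*}
  In the same way,
  \[
    \sum_{h\ge0}f_h\theta^{\alpha_h}\le\theta^{1/2}G+2e^{-x^{1/10}}G
    \le2x^{-4}G .
  \]
  Lemma~\ref{lem:moments} with $p=\lceil x^2\rceil$ now gives
  $\E N^p\le(\E N+4G/x)^p$. By Markov's inequality,
  \[
    \Pr\{N>(1+2/x)(\E N+4G/x)\}\le(1+2/x)^{-x^2}\le e^{-3x/2}.
  \]
  Finally, the term $h=0$ in Lemma~\ref{lem:peak} shows that
  $G\ge e^{x^{1/10}}/2$, so $D\le\kappa G/x$. Adding the three
  contributions and the three probabilities proves the claim for large
  $x$.
\end{proof}

\subsection{An upper bound}

Let $r$ be the seed vertex closest to the centroid of $T$. Let $\sigma$
be the total length, for $\kappa=1$, of the smallest subtree which
contains the seed and the centroid. The second part of the next lemma
is for use in Section~\ref{sec:exact}.

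\begin{lem}\label{lem:centroid}
  Let $x\ge1$. With $(a,b)=(k-1,0)$, we have
  $\Pr\{\tau_1(r)\ge x\}\le ke^{-x+2\sqrt x}$. Moreover,
  $\Pr\{\sigma\ge x\}\le k!\,x^{(k-1)/2}e^{-x+2\sqrt x}$.
\end{lem}

\begin{proof}
  Let $\lambda=x^{-1/2}$, and use \ref{B1} with $D=k$, writing $X_u$ for
  the mass of the piece of $u$. The path from $r$ to the centroid
  descends through vertices of masses $1-y_1,\dots,1-y_h$, where
  $h\ge0$ and $y_1<\dots<y_h<1/2$. Its edges have lengths
  $\log(1/y_j)$. We bound expectations by summing over all seed
  vertices $u$ and all descending paths of this kind in the piece of
  $u$. By \ref{B2}, given $X_u$, their intensity is
  $\mathbf 1\{y_1>1-X_u\}\prod_j\dif y_j/(1-y_j)$. The substitution
  $z=y/(1-y)$ shows that
  \[
    \int_0^{1/2}\frac{y^{\lambda-1}}{1-y}\dif y\le
    \int_0^1z^{\lambda-1}\dif z=\frac1\lambda .
  \]

  If $h\ge1$, then $e^{-\tau_1(r)}=y_1^{k-1}\prod_jy_j$, and otherwise
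  $\tau_1(r)=0$. Since $\Pr\{1-X_u<y_1\}=y_1^{k-1}$,
  \[
    \E e^{(1-\lambda)\tau_1(r)}\le1+k\sum_{h\ge1}\int
    y_1^{\lambda(k-1)}\prod_{j=1}^h\frac{y_j^{\lambda-1}\dif y_j}{1-y_j}
    \le ke^{1/\lambda}.
  \]

  For a seed vertex $v\ne r$, the edge from $v$ towards $r$ has length
  at most $\log(1/X_v)$. So
  $e^{-\sigma}\ge\prod_jy_j\prod_{v\ne r}X_v$. For each $u$, the vector
  $(X_v)_{v\ne u}$ has density at most $(k-1)!$ on $[0,1]^{k-1}$, whence
  $\E e^{(1-\lambda)\sigma}\le k!\,\lambda^{-(k-1)}e^{1/\lambda}$. Both
  claims follow from Markov's inequality.
\end{proof}

\begin{prop}\label{prop:one-upper}
  For all $k\ge1$, $\ell$ and $\eps$, we have
  $K^*(k,\ell,\eps)\le CF_k(L)$.
\end{prop}

\begin{proof}
  Since $K^*$ is monotone in $\eps$ and $1\le F_k(L)\le e^L$, we may
  assume that $L$ exceeds a large constant.

  If $k\le L^{2/3}$, use the score algorithm with $\kappa=1$,
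  $(a,b)=(k-1,0)$ and size $\lceil2F_k(x)\rceil$, where
  $x=L+3\sqrt L$. By Proposition~\ref{prop:count} and
  Lemma~\ref{lem:centroid}, its limiting error is at most
  $e^{-x}+ke^{-x+2\sqrt x}<\eps$. By Lemma~\ref{lem:F},
  $F_k(x)\le e^3F_k(L)$.

  If $k>L^{2/3}$, we use a separator. Let $B\ge1$ be an integer, and
  root $T_n$ anywhere. Repeatedly select a deepest vertex whose current
  subtree has more than $n/B$ vertices, and delete that subtree. Fewer
  than $B$ vertices are selected. Let $H$ be their closure under lowest
  common ancestors. Then $|H|\le2B$, and each component of $T_n-H$ has
  at most $n/B$ vertices and at most two neighbours in $H$.

  If $H$ misses the seed, then the component containing the seed
  contains at least $k-2$ of the $k$ pieces in full. The limiting error
  is thus at most
  \[
    \binom k2\Pr\{\Beta(k-2,2)\le1/B\}<k^3B^{2-k}.
  \]
  It suffices to take $B=\lceil(k^3/\eps)^{1/(k-2)}\rceil$. As
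  $L^2<k^3$, we have $B\le Ce^{L/k}$, and Lemma~\ref{lem:F} gives
  $e^{L/k}\le e^{1/2}F_k(L)$.
\end{proof}

\subsection{The posterior law of the seed}\label{sec:posterior}

The first $k$ vertices of the unseeded tree form a random seed, to
which any algorithm can be applied. Let $s$ be a finite subtree of the
unseeded tree, rooted at its vertex closest to $u_1$. Define its
\emph{weight}
\[
  W(s)=\hist(s)\prod_vm_v ,
\]
where the product is over the smallest subtree containing $s$ and
$u_1$. If $s$ has $k$ vertices and root $v$, and $\overline W(s)$ is its
weight in the rescaled subtree of $v$, then
\begin{equation}\label{eq:factor}
  W(s)=e^{-\tau_\circ(v)}\,\overline W(s)
  \qquad\text{for }(a,b)=(k-1,0).
\end{equation}

\begin{lem}\label{lem:posterior}
  Let $w>0$, and let $Y\ge0$ be a function of the unseeded tree with
  $0<\E Y^2<\infty$. Suppose that for every set $H$ of at most $K$
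  vertices, there are at least $Y$ subtrees $s$ with $k$ vertices and
  $\ell$ leaves such that $W(s)\ge w$ and $|V(s)\cap H|<i$. If
  \[
    \eps<c\,w\,\frac{(\E Y)^5}{(\E Y^2)^2},
  \]
  then $K^i(k,\ell,\eps)>K$.
\end{lem}

\begin{proof}
  Given the observed tree, all orders of arrival, from all possible
  roots, are equally likely. Let $\rho_n$ be the posterior probability
  of being the root, evaluated at the true root $u_1$. By \ref{B3}, the
  posterior probability that $v$ is the root equals
  \begin{equation}\label{eq:reroot}
    \rho_n\prod_u\frac{|T_{n,u}|}{n-|T_{n,u}|},
  \end{equation}
  where $u\ne u_1$ runs over the path from $u_1$ to $v$. Let $s$ have
  $k$ vertices and root $v$. Given that $v$ came first, each of the
  $\hist(s)$ orderings of $s$ describes the first $k$ arrivals with
  probability at least $\prod_{u\in s-v}|T_{n,u}|/n$. So the posterior
  probability that $T_k=s$ is at least $\rho_nW_n(s)$, where $W_n$ is
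  defined like $W$ with $|T_{n,u}|/n$ in place of $m_u$.

  Next we show that $\rho_n$ is rarely small. The expected number of
  paths descending from $u_1$ whose subtree sizes are
  $j_1>\dots>j_h$, with $j_1<n$, is $1/(j_1\cdots j_h)$. Since the
  numbers \eqref{eq:reroot} add up to $1$ and the square root is
  subadditive,
  \[
    \E\rho_n^{-1/2}\le\prod_{j=1}^{n-1}
    \Bigl(1+\frac1{\sqrt{j(n-j)}}\Bigr)\le e^\pi .
  \]
  Hence $\Pr\{\rho_n<\delta\}\le e^\pi\sqrt\delta$.

  Almost surely, only finitely many subtrees with $k$ vertices have
  weight at least $w$. Let $Y_n=Y$ if all of them lie in $T_n$ and
  satisfy $W_n\ge w/2$, and let $Y_n=0$ otherwise. Take $n$ so large
  that $\E Y_n\ge\E Y/2$. If an algorithm of size $K$ has error at most
  $\eps$ for every seed with $k$ vertices and $\ell$ leaves, then by the
  Cauchy--Schwarz inequality,
  \begin{align*}
    \eps&\ge\Pr\{T_k\text{ has $\ell$ leaves and }|V(T_k)\cap H|<i\}
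    \ge\frac w2\E\{\rho_nY_n\}\\
    &\ge\frac{w\delta}2\Bigl(\frac{\E Y}2-
    \bigl(e^\pi\sqrt\delta\,\E Y^2\bigr)^{1/2}\Bigr).
  \end{align*}
  Choose $\delta=(\E Y)^4/(16e^\pi\E Y^2)^2$.
\end{proof}

\subsection{A lower bound}

We first estimate the cost of prescribing the number of leaves.

\begin{lem}\label{lem:local}
  Let $k\ge3$ and $1\le y\le d$. With probability at least
  $\frac12(y/d)^k$, the unseeded tree has a subtree $s$ which contains
  $u_1$, has $k$ vertices and $\ell$ leaves, and satisfies
  $W(s)\ge e^{-Ck(y+\log d)}$.
\end{lem}

\begin{proof}
  Let $D=\min\{\lfloor\ell/2\rfloor,k-\ell\}$, so that
  $\mu/3\le D\le k/3$. Write $\ell=\sum_{j=1}^D\ell_j$ and
  $k-\ell=\sum_{j=1}^Dq_j$, with summands as equal as possible. Then
  $\ell_j\ge2$, $q_j\ge1$, and $\ell_j+q_j\le2k/D\le6d$. Cut the tree
  into $D$ pieces. In the $j$-th piece, take $u_j$, its first $\ell_j$
  children, and a path of $q_j-1$ further vertices which descends from
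  the last of these children, always passing to the first child.
  Together with the edges of $T_D$, this gives a tree $s$ with $k$
  vertices and $\ell$ leaves.

  Let $p=y/d$. Consider the uniform variables of \ref{B2} which
  determine the masses of these vertices within their pieces. Let
  $\mathcal E$ be the event that those used for the children of the
  $u_j$ are at most $p$, and those used along the paths are at least
  $1-p$. Then $\Pr\{\mathcal E\}=p^{k-D}$. If $U$ is uniform on $[0,p]$,
  then $\E\log\frac1{1-U}\le p$ and $\E\log\frac1U=1+\log\frac1p$. So
  the mass $\bar m_v$ of any $v\in s$ in its rescaled piece satisfies
  \[
    \E\{\log(1/\bar m_v)\mid\mathcal E\}\le6y+1+\log d .
  \]

  For $v$ in the $j$-th piece, $m_v\ge X_j\bar m_v$. Also,
  $|s_v|\le2k/D$ for $v\notin T_D$, and $|s_v|\le(2k/D)|T_{D,v}|$ for
  $v\in T_D$, where $T_{D,u_1}=T_D$. Since $k!\ge(k/e)^k$, we get
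  $W(s)\ge(2e)^{-k}e^{-Z}$, where
  \[
    Z=\sum_{v\in s}\log\frac1{\bar m_v}
    +\sum_{j=1}^D(\ell_j+q_j)\log_+\frac1{DX_j}
    +\sum_{v\in T_D}\log|T_{D,v}|\ \ge0 .
  \]
  The last two sums are independent of $\mathcal E$. The second sum has
  mean at most $k$, by \ref{B1}. The third has mean at most $2D$,
  because for $h<D$ the expected number of $v$ with $|T_{D,v}|=h$ is
  $D/(h(h+1))$. Thus $\E\{Z\mid\mathcal E\}\le Ck(y+\log d)$, and
  Markov's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:one-lower}
  For $k\ge3$, we have $K^*(k,\ell,\eps)\ge cF_k((L-Ckd)_+)$.
\end{prop}

\begin{proof}
  Take $(a,b)=(k-1,0)$, $x\ge0$ and $g=k+\sqrt x$. In the unseeded tree,
  let $R$ be the set of vertices $v$ with $x<\tau_\circ(v)\le x+g$ whose
  parent has score at most $x$. No vertex of $R$ is an ancestor of
  another.

  For $v$ at depth $h$, let $\xi_1,\dots,\xi_h$ be the terms of the last
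  sum in \eqref{eq:score}, where $\xi_1$ involves the last step of the
  path. The parent of $v$ has score at most $\xi_2+\dots+\xi_h$. So
  $v\in R$ whenever $\xi_2+\dots+\xi_h\le x<\xi_1+\dots+\xi_h\le x+g$.
  By Lemmas~\ref{lem:embed} and~\ref{lem:F},
  \[
    \E|R|\ge\sum_{h\ge1}\frac{g\,x^{h-1}}{(h-1)!\,\gamma_1\cdots\gamma_h}
    =gF_k'(x)\ge F_k(x).
  \]

  Let $R'$ consist of those $v\in R$ whose rescaled subtree has the
  property in Lemma~\ref{lem:local} with $y=d$. Membership in $R$
  depends only on the masses along the path to $v$, so
  $\E|R'|\ge F_k(x)/2$. By \eqref{eq:factor}, the vertices of $R'$ give
  disjoint subtrees with $k$ vertices and $\ell$ leaves, of weight at
  least $w=e^{-x-g-Ckd}$.

  Let $K=\lfloor F_k(x)/4\rfloor$ and $Y=(|R'|-K)_+$. Then
  $\E Y\ge F_k(x)/4$. By Lemmas~\ref{lem:moments} and~\ref{lem:F},
  $\E Y^2\le e^4(1+\sqrt{x+g})F_k(x)^2$. Lemma~\ref{lem:posterior} now
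  shows that, for some universal constant $C_1$,
  \[
    L\ge x+C_1\sqrt x+C_1kd\quad\Longrightarrow\quad
    K^*(k,\ell,\eps)>F_k(x)/4 .
  \]
  Put $L'=(L-C_1kd)_+$. If $L'\le C_1^2$, the claim follows from
  $K^*\ge1$. Otherwise take $\sqrt x=\sqrt{L'}-C_1$, for which
  $F_k(x)\ge e^{-2C_1}F_k(L')$.
\end{proof}

Propositions~\ref{prop:one-upper} and~\ref{prop:one-lower} prove
Theorem~\ref{thm:one}.

\subsection{Seeds with few leaves or few internal vertices}

We turn to Theorem~\ref{thm:few}. Write $y=L/k$, so that the hypothesis
reads $y\le cd$. If $y\le1$, both sides of the theorem are of order $1$
by Proposition~\ref{prop:one-upper}. So assume $1\le y\le cd$, where $c$
is small. In particular, $d$ and $k$ are large.

A seed with few leaves consists mostly of long paths, and a seed with
few internal vertices consists mostly of large stars. The algorithm
looks for these shapes.

\begin{prop}\label{prop:few-upper}
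  If $1\le y\le cd$, then $K^*(k,\ell,\eps)\le8+60y/\log(d/y)$.
\end{prop}

\begin{proof}
  Let $\theta=e^{-12y}/k$. Call an edge of $T_n$ \emph{heavy} if both of
  its sides have at least $\theta n$ vertices. A \emph{candidate} is a
  subtree with at least $k/2$ edges, all heavy, which has at most $\mu$
  leaves or at most $\mu$ internal vertices. Let
  $K=7+\lceil60y/\log(d/y)\rceil$. The algorithm returns a set of at
  most $K$ vertices meeting every candidate, if there is one.

  \emph{The seed contains a candidate.} Use \ref{B1} with $D=k$. Any
  $j<k$ of the masses have joint density at most $k^j$. So the
  probability that at least $k/3$ of them are at most $\theta$ is at
  most $2^k(k\theta)^{k/3}\le\eps/4$. Otherwise, for large $n$, the
  subtree of $S$ spanned by the vertices whose pieces have mass greater
  than $\theta$ is a candidate.

  \emph{Many candidates give many patterns.} Root $T_n$ at a seed
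  vertex. If no $K$ vertices meet all candidates, then there are $K+1$
  disjoint candidates. To see this, repeatedly pick a candidate whose
  top vertex is deepest, and discard all candidates which contain that
  vertex. The picked candidates are disjoint, and their top vertices
  meet all candidates.

  Let $g=\lfloor d/10\rfloor$. A \emph{pattern} is a set of $g$ edges
  outside the seed which either form a descending path, or join one
  vertex to $g$ of its children. It has one top vertex and $g$ lower
  vertices. The edges of a candidate can be partitioned into at most
  $\mu+1$ descending paths or stars, and these remain descending paths
  or stars when the seed edges are removed. Cut each of them into
  patterns, wasting fewer than $g$ edges. As $\mu+1\le k/(5g)$, any
  $K+1$ disjoint candidates yield at least
  \[
    \frac{(K+1)k/2-k}{g}-(K+1)(\mu+1)\ge\frac{Kk}{5g}
  \]
  edge-disjoint patterns made of heavy edges.

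  \emph{Heavy patterns tend to form quickly.} Let
  $\Delta=\lceil4g/\theta\rceil$. Call a pattern with top vertex $u_j$
  \emph{quick} if its lower vertices arrive by time
  $\max\{j,k\}+\Delta$. Condition on the observed tree and its seed, and
  fix a family of patterns as above. By \ref{B3}, once the top vertex of
  one of them is present, each step adds one of its lower vertices with
  probability at least $\theta$, until it is complete. So it is quick
  with probability at least $3/4$. With probability at least $1/2$, at
  least half of the family is quick. Hence, with
  $M=\lceil Kk/(10g)\rceil$,
  \[
    \Pr\{\exists\,K+1\text{ disjoint candidates}\}\le
    2\Pr\{\exists\,M\text{ edge-disjoint quick patterns}\}.
  \]

  \emph{Quick patterns are rare.} A potential quick pattern is
  specified by its type and the arrival times of its vertices. It is
  present with probability $\prod1/(h-1)$, where $u_h$ runs over its
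  lower vertices. Let $\Lambda=1+\log(1+\Delta/k)\le C(y+\log d)$. The
  expected number $\nu$ of quick patterns satisfies
  \[
    \nu\le\frac2{g!}\sum_{j\ge1}\min\{\Lambda,\Delta/j\}^g
    \le4\Delta\Bigl(\frac{e\Lambda}g\Bigr)^g .
  \]
  Edge-disjoint patterns have disjoint sets of lower vertices, and
  different vertices choose their parents independently. So the
  probability of $M$ edge-disjoint quick patterns is at most
  $\nu^M/M!\le(e\nu/M)^M$. Since $1\le y\le cd$ with $c$ small,
  \[
    \frac{e\nu}M\le Cg^2e^{12y}\Bigl(\frac{e\Lambda}g\Bigr)^g
    \le\Bigl(\frac{C(y+\log d)}d\Bigr)^g\le(y/d)^{g/2}.
  \]
  The limiting error is therefore at most
  $\eps/4+2(y/d)^{Kk/20}\le\eps/4+2e^{-3L}<\eps$.
\end{proof}

\begin{prop}\label{prop:few-lower}
  If $1\le y\le d/e$, then $K^*(k,\ell,\eps)\ge cy/\log(d/y)$.
\end{prop}

\begin{proof}
  Let $y'=c_1y$ and $K=\lfloor c_2y/\log(d/y)\rfloor$, where $c_1$ is a
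  small constant and $c_2$ is small in terms of $c_1$. We show that
  $K^*>K$, and may assume $K\ge1$. Then $y\ge1/c_2$ and
  $\log(d/y)\le c_2y$. It follows that each of $1$, $\log d$, $K+1$ and
  $(K+1)\log(d/y')$ is at most $y'$.

  In the unseeded tree, the first $K+1$ children of the root have masses
  at least $\prod_{j\le K+1}U_j(1-U_j)$. By Markov's inequality applied
  to the logarithm, this product is at least $e^{-4(K+1)}$ with
  probability at least $1/2$. Let $\mathcal E$ be the event that this
  happens, and that the rescaled subtrees of these children all have the
  property in Lemma~\ref{lem:local} with parameter $y'$. Then
  \[
    \Pr\{\mathcal E\}\ge\tfrac12\bigl(\tfrac12(y'/d)^k\bigr)^{K+1}
    \ge e^{-Cky'}.
  \]
  On $\mathcal E$, by \eqref{eq:factor}, there are $K+1$ disjoint
  subtrees with $k$ vertices, $\ell$ leaves, and weight at least
  $e^{-Cky'}$. Lemma~\ref{lem:posterior} with $Y=\mathbf 1_{\mathcal E}$
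  gives $K^*>K$ provided that $L>Cky'=Cc_1L$. This holds for small
  $c_1$.
\end{proof}

Propositions~\ref{prop:few-upper} and~\ref{prop:few-lower} prove
Theorem~\ref{thm:few}.

\section{Finding every vertex of the seed}\label{sec:all}

In this section $a=b=0$, so that $G=F_1$. By \eqref{eq:bessel},
$F_1(x)\asymp x^{-1/4}e^{2\sqrt x}$ for $x\ge\log2$. Hence
Theorem~\ref{thm:all} follows from Propositions~\ref{prop:all-upper}
and~\ref{prop:all-lower} below.

\subsection{An upper bound}

We use the score algorithm with $\kappa=2k$, so that edges with mass at
least $1/(2k)$ on both sides have length zero. With this choice, the
score of a seed vertex has a tail bound which does not depend on $k$.

\begin{lem}\label{lem:leaf}
  For $\kappa=2k$, every seed vertex $v$, and $x\ge1$, we have
  $\Pr\{\tau_\kappa(v)\ge x\}\le e^{-x+3\sqrt x}$.
\end{lem}

\begin{proof}
  For a path with $h$ edges which starts at $v$, let $Y_1<\dots<Y_h$ be
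  the masses which lie behind its successive edges, on the side of
  $v$. We claim that, summed over all such paths, the intensity of
  $(Y_1,\dots,Y_h)$ on $\{Y_h<1/\kappa\}$ has density at most
  $(2\kappa)^h$.

  Suppose that a path has reached a vertex $u$ and left mass $Y$
  behind. Let $j$ be the number of seed vertices in the part of the tree
  ahead, which includes $u$; if $u$ is not in the seed, put $j=1$. By
  \ref{B1} and \ref{B2}, this part, rescaled, is a tree grown from a
  seed with $j$ vertices, independent of the masses recorded so far. The
  next edge leaves behind a fraction $z$ of it, for a new total
  $Y'=Y+(1-Y)z$. If $Y'<1/\kappa$, then $z<1/(2k)$.

  For edges outside the seed, the intensity of $z$ has density
  $z^{j-1}/(1-z)\le2$. Suppose that $p$ seed edges lead ahead from $u$.
  Each leaves behind $u$ and some number $g\ge p-1$ of the other $j-1$
  seed vertices. For this edge $z\sim\Beta(g+1,j-g-1)$, with density at
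  most $(k-1)(kz)^g\le(k-1)2^{1-p}$. Since $p2^{1-p}\le1$, the total
  density in $z$ is at most $k+1$. The density in $Y'$ is then at most
  $2(k+1)\le2\kappa$, which proves the claim by induction.

  The edges of positive length on the path from $v$ to the centroid form
  one of these paths. With $\lambda=x^{-1/2}$, we obtain
  \[
    \E e^{(1-\lambda)\tau_\kappa(v)}\le\sum_{h\ge0}\frac1{h!}
    \Bigl(\int_0^{1/\kappa}2\kappa\,(\kappa Y)^{\lambda-1}\dif Y\Bigr)^h
    =e^{2/\lambda},
  \]
  and Markov's inequality gives the result.
\end{proof}

\begin{prop}\label{prop:all-upper}
  For $k\ge2$, we have $K(k,\ell,\eps)\le CkF_1(\log(\ell/\eps))$.
\end{prop}

\begin{proof}
  Let $L'=\log(\ell/\eps)$, which we may assume to exceed a large
  constant, and let $x=L'+4\sqrt{L'}$. Every seed vertex lies on a path
  from the centroid to a leaf of the seed, and scores do not decrease
  along such a path. By Proposition~\ref{prop:count} and
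  Lemma~\ref{lem:leaf}, the score algorithm of size
  $\lceil4kF_1(x)\rceil$ has limiting error at most
  $e^{-x}+\ell e^{-x+3\sqrt x}<\eps$. Finally, $F_1(x)\le e^4F_1(L')$.
\end{proof}

\subsection{A lower bound}

Lemma~\ref{lem:posterior} is too crude when $\eps$ is fixed and $k$ is
large. Instead we use a random seed made of many independent parts,
each of which can hide a path.

\begin{prop}\label{prop:all-lower}
  If $k\ge3$ and $L\le c\mu^2$, then
  $K(k,\ell,\eps)\ge c\mu F_1(\log(\mu/\eps))$.
\end{prop}

\begin{proof}
  Let $g=\sqrt{\log(\mu/\eps)}-C_0$, where $C_0$ is a large constant to
  be chosen. If $g<1$, the claim follows from $K(k,\ell,\eps)\ge k$. So
  let $g\ge1$ and $F=F_1(g^2)$, and note that
  $F\ge e^{-2C_0}F_1(\log(\mu/\eps))$. Put $N=\lceil3g\rceil$ and
  $M=\lfloor(\mu-1)/N\rfloor$. Since $\log2\le L\le c\mu^2$, a small $c$
  makes $\mu/g$ as large as we please, and then $M\ge\mu/(8g)$.

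  \emph{The random seed.} Fix a tree $S_0$ with $k-MN$ vertices and
  $\ell$ leaves. Among its leaves, choose $M$ disjoint \emph{blocks} of
  $N$ leaves, called \emph{anchors}. Independently for each block, draw
  a vector $\mathbf h=(h_1,\dots,h_N)$ of nonnegative integers with sum
  $N$, and attach a path of $h_j$ new vertices to the $j$-th anchor. The
  law $\pi$ of $\mathbf h$ is the equal mixture of the point mass at
  $\mathbf 1=(1,\dots,1)$ and the uniform law, so
  $\pi(\mathbf h)\ge4^{-N}/2$. The resulting seed has $k$ vertices and
  $\ell$ leaves.

  We reveal $S_0$ to the algorithm. The law of the sizes of the forests
  hanging from the blocks does not depend on the vectors $\mathbf h$,
  and these sizes tend to infinity. Given the sizes, the blocks are
  independent, and they remain so given the observation.

  \emph{One block.} Consider a block whose forest has $n'$ vertices, and
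  let $\bar m_v=|T_{n,v}|/n'$. A \emph{configuration} $s$ is a family of
  paths descending from the anchors, with $N$ vertices in all, the
  anchors excluded. By counting orders of arrival, its posterior
  probability is
  \[
    \frac{\pi(\mathbf h(s))}Z\prod_{v\in s}N\bar m_v,
    \qquad\text{where}\quad
    Z=\sum_s\pi(\mathbf h(s))\prod_{v\in s}N\bar m_v .
  \]

  Let $\Pr_0$ be the law of a forest grown to size $n'$ from the anchors
  alone. Under $\Pr_0$, the first $N$ arrivals form paths of lengths
  $\mathbf h$, in a prescribed order, with probability
  $(N-1)!/(2N-1)!\le N^{-N}$. By \ref{B3}, this probability is at least
  $\E_0\sum_{s\colon\mathbf h(s)=\mathbf h}\prod_{v\in s}\bar m_v$.
  Hence $\E_0Z\le1$. The law of the block given $\mathbf h=\mathbf 1$ is
  $\Pr_0$ conditioned on an event of probability
  $N!\,(N-1)!/(2N-1)!\ge4^{-N}$. Therefore
  \begin{equation}\label{eq:Z}
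    \Pr\{Z>z\mid\mathbf h=\mathbf 1\}\le4^N/z .
  \end{equation}

  Condition on $\mathbf h=\mathbf 1$, and let $n'\to\infty$. The $2N$
  seed vertices of the block have pieces with Dirichlet masses, say
  $X_j$ for the $j$-th anchor and $X_j'$ for its child $v_j$ in the
  seed. By \ref{B1} and Markov's inequality, with probability at least
  $3/5$, at least $N/2$ anchors have $NX_j\ge1/20$, and also
  $\sum_j\log_+(1/(NX_j'))\le10N$.

  On this event, consider the rescaled pieces of $\lceil N/2\rceil$ such
  anchors. In each, count the vertices with depth between $1$ and $N$
  and with $\tau_\circ\le g^2$. We have $f_0\le F/2$, and
  $\sum_{h>N}f_h\le gF/N\le F/3$ by \eqref{eq:mean}. By
  Lemma~\ref{lem:moments}, each count has mean at least $F/6$ and second
  moment at most $(1+g)F^2$. The counts are independent, so their sum
  has mean at least $NF/12$ and variance at most $N^2F^2$. By the
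  Paley--Zygmund inequality, it exceeds $gF/8$ with probability at least
  a universal constant.

  Let $v$ be a counted vertex, at depth $h$. The path to $v$, together
  with the vertices $v_j$ of $N-h$ other anchors, is a configuration $s$
  with
  \[
    \prod_{u\in s}N\bar m_u\ge20^{-N}e^{-g^2}e^{-10N}.
  \]
  Combine this with \eqref{eq:Z}, for $z$ a large multiple of $4^N$. We
  find universal constants $\beta,C_1>0$ such that, for all large $n'$,
  the block is \emph{rich} with probability at least $\beta$. This means
  that at least $gF/8$ of its vertices each belong to the seed with
  posterior probability at least $p=e^{-g^2-C_1g}$.

  \emph{All blocks.} Since $M$ is large, Chebyshev's inequality shows
  that for large $n$ at least $\beta M/2$ blocks are rich, with
  probability at least $0.9$. On this event, a set of fewer than
  $\beta MgF/32$ vertices omits a vertex of posterior probability at
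  least $p$ in each of at least $\beta M/4$ blocks. By independence, an
  algorithm of this size has error at least $0.9(1-e^{-p\beta M/4})$.
  Now $\log(\mu/\eps)=(g+C_0)^2$, so for large $C_0$,
  \[
    pM\ge\frac{\eps}{8g}\,e^{(2C_0-C_1)g+C_0^2}\ge\frac{16\eps}\beta .
  \]
  The error is then at least $0.9(1-e^{-4\eps})>\eps$. Hence
  $K(k,\ell,\eps)\ge\beta\mu F/256$.
\end{proof}

\section{Finding a given number of seed vertices}\label{sec:exact}

In this section $k$, $\ell$ and $i$ are fixed, and implied constants may
depend on them. We take $q=k-\ell$, $a=k-i$ and $b=(i-q-2)_+$, as in
Theorem~\ref{thm:exact}. By \eqref{eq:bessel}, that theorem states that
$K^i(k,\ell,\eps)\sim e^2G(L)$. Also by \eqref{eq:bessel},
\[
  G(x)\sim e^2G(L)\qquad\text{for }x=L+2\sqrt L\pm L^{1/3}.
\]
So the theorem follows from the next two propositions.

\subsection{An upper bound}

\begin{prop}
  For $x=L+2\sqrt L+L^{1/3}$, we have
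  $K^i(k,\ell,\eps)\le(1+o(1))G(x)$.
\end{prop}

\begin{proof}
  Take $\kappa=1$, and root $T$ at its centroid. Order the seed vertices
  by increasing length of the edge above them, with length $0$ for the
  centroid. We claim that each of the first $i$ has $\tau_1\le\sigma$,
  where $\sigma$ is as in Lemma~\ref{lem:centroid}.

  Let $v$ be one of them, let $t_1,\dots,t_h$ be the lengths on the path
  from the centroid to $v$, and let $P$ be the path from $r$ to $v$.
  Then $\sigma$ is the sum of $t_1+\dots+t_h$ and of the lengths above
  the seed vertices outside $P$. The last $a$ seed vertices are outside
  $P$, and contribute at least $t_h$ each. As $S$ has $q$ internal
  vertices, $|P|\le q+2$, so at least $b$ of the first $i$ are outside
  $P$ as well.

  Each of these contributes at least $t_{h-q}$. Indeed, if
  $|P|\le q+1$, they descend from $r$, whose depth is at least $h-q$. If
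  $|P|=q+2$, then $r$ is a leaf of $S$, and they descend from its
  neighbour in $S$, whose depth is $h-q$. This proves the claim.

  By Proposition~\ref{prop:count} and Lemma~\ref{lem:centroid}, the
  score algorithm of size $\lceil(1+x^{-1/20})G(x)\rceil$ has limiting
  error at most
  \[
    e^{-x}+k!\,x^{(k-1)/2}e^{-x+2\sqrt x}=e^{-L-L^{1/3}+O(\log L)}<\eps .
    \qedhere
  \]
\end{proof}

\subsection{A lower bound}

\begin{prop}
  For $x=L+2\sqrt L-L^{1/3}$, we have
  $K^i(k,\ell,\eps)\ge(1-o(1))G(x)$.
\end{prop}

\begin{proof}
  Fix $\delta\in(0,1)$, and put $G=G(x)$,
  $K=\lfloor(1-\delta)G\rfloor$ and $w=e^{-x-kx^{1/4}}$. In the unseeded
  tree, let $V$ be the set of vertices of depth at least $k$ with
  $\tau_\circ\le x$. Let $A$ be the set of all vertices $v$ with
  $\tau_\circ(v)+t_v\le x$. It contains every proper ancestor of a
  vertex of $V$. By Lemma~\ref{lem:moments}, $\E|V|=G-O(x^k)$. The mean
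  of $|A|$ is the series $G$ with $a$ replaced by $a+1$, so
  $\E|A|=O(G/\sqrt x)$ by \eqref{eq:bessel}.

  We construct $Y\le|V|$ as in Lemma~\ref{lem:posterior}, with
  $\E Y\ge(\delta/k^2-o(1))G$. This suffices. Indeed,
  $\E Y^2\le(1+\sqrt x)G^2$ by Lemma~\ref{lem:moments}, and so
  \[
    c\,w\,\frac{(\E Y)^5}{(\E Y^2)^2}\ge e^{-x+2\sqrt x-O(x^{1/4})}
    =e^{-L+L^{1/3}-O(L^{1/4})}>\eps .
  \]

  \emph{Case 1: $i\le q+1$.} Here $b=0$. For $v\in V\setminus A$, take
  the descending path $p_0,\dots,p_q$ with $p_{i-1}=v$ which passes to
  the first child at each step below $v$. Add the first $\ell-1$
  children of $p_q$. The resulting tree $s(v)$ has $k$ vertices and
  $\ell$ leaves, and $a$ of its vertices are proper descendants of $v$.
  Thus $W(s(v))\ge e^{-\tau_\circ(v)}\zeta_v$, where $\zeta_v$ is the
  product of $m_u/m_v$ over these descendants $u$.

  The variable $\zeta_v$ is positive, has a fixed law, and is
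  independent of the masses on the path to $v$. Hence the set $V'$ of
  those $v\in V\setminus A$ with $\zeta_v\ge e^{-x^{1/4}}$ has
  $\E|V'|=(1-o(1))G$. The subtrees of $T$ at the vertices of $V'$ are
  disjoint. If $H$ misses the subtree at $v$, then it contains fewer
  than $i$ vertices of $s(v)$. So we may take $Y=(|V'|-K)_+$.

  \emph{Case 2: $i\ge q+2$.} Here $a+b=\ell-2$. Call a vertex $u$
  \emph{bad} if one of its first $k$ children has mass less than
  $m_ue^{-x^{1/4}}$. Since $\E(U_1(1-U_1))^{-1/2}=\pi$, \ref{B2} shows
  that this has probability at most $\pi^ke^{-x^{1/4}/2}$. By
  Lemma~\ref{lem:embed}, the number of vertices $q$ generations below
  $u$ with mass at least $m_ue^{-x}$ has second moment at most
  $(q+1)x^{2q}$. Both bounds hold conditionally on the masses along the
  path to $u$.

  Let $V'$ be the set of $v\in V$ whose ancestor $q$ generations up is
  not bad. Summing over the vertices $u$ with $\tau_\circ(u)\le x$ and
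  using the Cauchy--Schwarz inequality, we get
  \[
    \E|V\setminus V'|=O\bigl(Gx^qe^{-x^{1/4}/4}\bigr)=o(G).
  \]

  Let $|H|\le K$. All parents of vertices of $V'$ lie in $A$. So
  $V'\setminus H$ contains at least $(|V'|-K-a|A|)/(a+1)$ disjoint groups
  of $a+1$ siblings. For such a group, let $p_0,\dots,p_q$ be the
  descending path which ends at their parent. Form a tree $s$ from this
  path, the group, and $b$ other vertices chosen among the first $k$
  children of $p_1$. (If $q=0$, then $k=2$ and $b=0$.)

  The tree $s$ has $k$ vertices and $\ell$ leaves, and at most
  $k-a-1<i$ of its vertices are in $H$. If $v$ is the member of the
  group with the smallest mass, then
  $W(s)\ge e^{-\tau_\circ(v)-bx^{1/4}}\ge w$. Each tree arises from at
  most $k$ groups, so we may take $Y=(|V'|-K-a|A|)_+/k^2$.
\end{proof}

\section{Open problems}\label{sec:open}

Our bounds leave the following cases undecided.

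\begin{enumerate}[label=\textit{\arabic*.}]
\item \textit{The transition for $K^*$.} When $\mu=o(k)$,
  Theorems~\ref{thm:one} and~\ref{thm:few} locate the change of
  behaviour at $L\asymp k^2/\mu$, but do not describe it. For stars and
  for paths, is there a critical value of $L/k^2$? Above this scale we
  know the asymptotics of $\log K^*$. Can $K^*$ itself be found up to a
  constant factor?

\item \textit{The remaining range for $K$.} The bounds of
  Theorem~\ref{thm:all} do not match when $\mu=o(k)$. Its lower bound
  cannot hold for all $\eps$, by Corollary~\ref{cor:exact}. What is the
  order of $K(k,\ell,\eps)$ in these cases, when $k$ grows?

\item \textit{Seeds of known shape.} Theorem~\ref{thm:all} shows that
  every seed can be found with probability $1/2$ using
  $O(ke^{2\sqrt{\log k}})$ vertices. Our lower bound uses a seed of
  random shape. Is there a shape which needs this many vertices even
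  when it is known?
\end{enumerate}

\appendix

\section{Supporting lemmas}\label{app}

We keep the notation of Section~\ref{sec:scores}. Since
$\sum_hh\gamma_hf_h=xG(x)$ and $\gamma_h\ge h$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:mean}
  \sum_{h\ge0}hf_h\le\sqrt x\,G(x).
\end{equation}
For $h\ge q$,
\[
  \gamma_1\cdots\gamma_h=\frac{(a+q)!}{a!}\cdot\frac{(h+a+b)!}{(a+b+q)!}.
\]
The modified Bessel function $I_j$ satisfies
$\sum_hx^h/(h!\,(h+j)!)=x^{-j/2}I_j(2\sqrt x)$, and
$I_j(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$
\cite[Sections~10.25 and~10.40]{nist}. So for fixed $a,b,q$, as
$x\to\infty$,
\begin{equation}\label{eq:bessel}
  G(x)\sim\frac{a!\,(a+b+q)!}{(a+q)!}\cdot
  \frac{e^{2\sqrt x}}{2\sqrt\pi\,x^{(a+b)/2+1/4}} .
\end{equation}

\begin{lem}\label{lem:embed}
  Multiply all masses of the unseeded tree by $e^{-z}$. Let $s$ be a
  finite rooted tree, and consider all injective maps from $s$ to $T$
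  which preserve the root and the parent relation. The intensity of the
  values $t_v=\log(1/m_v)$ at the images of the non-root vertices is at
  most Lebesgue measure on the set where these values exceed $z$ and
  increase from parent to child. If $s$ is a descending path, then
  equality holds.
\end{lem}

\begin{proof}
  Apply \ref{B2} one generation at a time. In the variables $t_v$, the
  measure $\prod\dif m_v/m_v$ is Lebesgue measure. It is restricted to
  the set where the children of each vertex have total mass less than
  that of their parent. This implies that the values increase, and is
  equivalent to it for a path.
\end{proof}

\begin{lem}\label{lem:moments}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item In the unseeded tree, the expected number of vertices at depth
    $h$ with $\tau_\circ\le x$ is $f_h$. The total number $N$ of vertices
    with $\tau_\circ\le x$ satisfies $\E N^2\le(1+\sqrt x)G(x)^2$.
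  \item Take finitely many independent unseeded trees, and multiply the
    masses in the $j$-th by $y_j\le\theta\le1$. Let $N$ be the number of
    non-root vertices with $\tau_\circ\le x$. Then
    $\E N\le\sum_j\sum_{h\ge1}f_hy_j^{\alpha_h}$. If $\theta\le1/e$,
    then for every integer $p\ge1$,
    \[
      \E N^p\le\Bigl(\E N+px\sum_{h\ge0}f_h\theta^{\alpha_h}\Bigr)^p .
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:score}, the sequences $z<t_1<\dots<t_h$ with score at
  most $x$ have volume
  \begin{equation}\label{eq:volume}
    \frac{(x-\gamma_hz)_+^h}{h!\,\gamma_1\cdots\gamma_h}\le
    f_he^{-\alpha_hz},
  \end{equation}
  with equality when $z=0$. With Lemma~\ref{lem:embed}, this gives the
  statements about means.

  For higher moments, note that a $p$-tuple of counted vertices, together
  with its ancestors, spans a forest with $p$ marks. Group the tuples
  according to the shape of this marked forest, and apply
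  Lemma~\ref{lem:embed}. This bounds $\E N^p$ by the sum $J_p$, over all
  shapes, of the volume of the increasing assignments $(t_v)$ for which
  all marked vertices have score at most $x$. A shape with $p+1$ marks is
  obtained from a shape with $p$ marks by attaching a path with $h\ge0$
  new vertices at some vertex. The score of the new mark is at least the
  score of the $h$ new values alone. We integrate over these values
  first.

  In (i), if the first mark has depth $h$, there are $h+1$ places at
  which to attach, and each contributes at most $G(x)$. So
  $J_2\le\sum_h(h+1)f_hG(x)$, and \eqref{eq:mean} applies.

  In (ii), the paths attached at the roots contribute $\E N$ in total.
  All values $t_v$ are at least $\log(1/\theta)\ge1$, so a forest with
  $p$ marks has at most $px$ non-root vertices. By \eqref{eq:volume},
  each of them contributes at most $\sum_{h\ge0}f_h\theta^{\alpha_h}$.
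  Thus $J_{p+1}\le(\E N+px\sum_hf_h\theta^{\alpha_h})J_p$, with $J_0=1$.
\end{proof}

\begin{lem}\label{lem:peak}
  Let $x$ exceed a universal constant, let $a+b+bq\le x^{2/3}$, and put
  $\eta=x^{-1/10}$. Then
  \[
    \sum_{h\ge0\colon\alpha_h\le1-2\eta}f_h\le2e^{-x^{1/10}}G(x).
  \]
\end{lem}

\begin{proof}
  Let $J=\lfloor x^{1/5}\rfloor$, and suppose that $\alpha_h\le1-2\eta$.
  Then $h\le\sqrt x$, and for $1\le j\le J$,
  \[
    \alpha_{h+j}-\alpha_h\le\frac{bq+j(2h+j+a+b)}x\le5x^{-2/15}\le\eta .
  \]
  Hence $f_h=f_{h+J}\prod_{j=1}^J\alpha_{h+j}\le e^{-\eta J}f_{h+J}\le
  2e^{-x^{1/10}}f_{h+J}$. Now sum over $h$.
\end{proof}

\begin{lem}\label{lem:F}
  For $k\ge1$ and $x>0$,
  \[
    \frac1{k+\min\{\sqrt x,x/k\}}\le\frac{F_k'(x)}{F_k(x)}\le
    \min\Bigl\{\frac1k,\frac1{\sqrt x}\Bigr\}.
  \]
  Consequently,
  $\log F_k(x)\ge\max\{x/(k+\sqrt x),\,x/k-x^2/(2k^3)\}$, and for
  $x'\ge x\ge0$,
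  \[
    \log F_k(x')-\log F_k(x)\le
    \min\{(x'-x)/k,\ 2(\sqrt{x'}-\sqrt x)\}.
  \]
\end{lem}

\begin{proof}
  Comparing coefficients gives $F_k'=F_{k+1}/k$ and
  $F_k-F_{k+1}=xF_{k+2}/(k(k+1))$. Let $g_k=F_k'/F_k$. The first
  identity gives $g_k\le1/k$, and \eqref{eq:mean} gives
  $g_k\le1/\sqrt x$. The two identities together give
  $1/g_k=k+xg_{k+1}$, from which the lower bound follows. The
  consequences are obtained by integrating, with $F_k(0)=1$.
\end{proof}

\end{document}
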